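# A direct proof of the Yang–Zuo comparison of Faltings' and Scholze's functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scholze attaches a $\mathbb B_{\rm dR}^+$-local system to a filtered de Rham bundle. Yang and Zuo proved that its reduction modulo $\xi$ corresponds, under Faltings' $p$-adic Simpson correspondence, to the associated graded Higgs bundle. We give a direct proof. The isomorphism is defined by a one-line formula. A single Taylor series shows that it is bijective and that it produces Faltings' gluing maps and Galois action. We use no auxiliary period sheaf and none of the theorems about either correspondence.

## 1. Introduction

### 1.1. The theorem

Let $k$ be a complete discretely valued field of characteristic $0$ with perfect residue field $\kappa$ of characteristic $p$. Put $C=\widehat{\bar k}$, and let $\xi$ generate the kernel of Fontaine's map $A_{\inf}\to\mathcal O_C$.

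A *filtered de Rham bundle* on a smooth $k$-variety $X$ is a triple $\mathcal E=(V,\nabla,F^\bullet)$. Here $V$ is a vector bundle, $\nabla$ is an integrable connection, and $F^\bullet$ is a finite decreasing filtration by subbundles with $\nabla F^n\subset F^{n-1}\otimes\Omega^1_X$. It gives a Higgs bundle and, following Scholze [Sch], a sheaf on the pro-étale site of $X_C^{\rm ad}$:

$$(E,\theta)=(\operatorname{gr}V,\ \xi^{-1}\operatorname{gr}\nabla),\qquad \mathcal M=\operatorname{Fil}^0(V\otimes\mathcal O\mathbb B_{\rm dR})^{\nabla=0}.$$

Let $\mathbb D^{\rm Fal}$ be Faltings' functor [Fal05], formed as in [YZ] with the lift of $X$ given by $k\hookrightarrow B_{\rm dR}^+$. Its definition is recalled in §2.2 and §4. Generalized representations are taken with $p$ inverted.

**Theorem A** (Yang–Zuo [YZ, Theorems 1.1 and 3.6]). *Let $X$ be the generic fibre of a proper semistable $\mathcal O_k$-scheme. For every filtered de Rham bundle $\mathcal E$ on $X$ there is an isomorphism of generalized representations, functorial in $\mathcal E$,*

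$$\mathcal M/\xi\mathcal M\ \cong\ \mathbb D^{\rm Fal}(E,\theta).$$

In [YZ, Theorem 3.6] the Higgs bundle is written $\operatorname{gr}^0(\mathcal E\hat\otimes B_{\rm dR})$. Multiplication by $\xi^{-n}$ on $\operatorname{gr}^nV$ identifies $(E,\theta)_C$ with it.

### 1.2. Earlier work

Faltings noted the compatibility for Fontaine–Faltings modules [Fal05, §5]. For the crystalline case see also Tan–Tong [TT] and [YZ, Remark 1.2]. Yang and Zuo prove the general statement through three maps

$$\mathcal M/\xi\mathcal M\longrightarrow(E\otimes\mathcal O\mathbb C)^{\theta=0}\longrightarrow(E\otimes\widetilde{\mathcal O\mathbb C})^{\theta=0}\longrightarrow\mathbb D^{\rm Fal}(E,\theta).$$

Here $\mathcal O\mathbb C=\operatorname{gr}^0\mathcal O\mathbb B_{\rm dR}$, and $\widetilde{\mathcal O\mathbb C}$ is a larger sheaf that they construct. They treat the first map by Scholze's Riemann–Hilbert theorem [Sch, Theorem 7.6] and a comparison of ranks. For the last they solve the Higgs equation, then compute the gluing maps and the Galois action.

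Period-sheaf descriptions of the small Simpson functor have also been given by Abbes–Gros–Tsuji [AGT16, AGT26], Wang [Wan], Anschütz–Heuer–Le Bras [AHLB] and Sheng–Wang [SW]. Deformations of this functor over $\mathbb B_{\rm dR}^+$ are constructed in [LMNQW] and [CLWYZ]. These works treat far more than graded Higgs bundles, and they need correspondingly more machinery.

The shortest proof of Theorem A that I can assemble from the literature omits $\widetilde{\mathcal O\mathbb C}$, but still has three stages:

1. Prove Scholze's filtered isomorphism $\mathcal M\otimes\mathcal O\mathbb B_{\rm dR}\cong V\otimes\mathcal O\mathbb B_{\rm dR}$.
2. Determine the structure of $\mathcal O\mathbb C$ and deduce $\mathcal M/\xi\mathcal M\cong(E\otimes\mathcal O\mathbb C)^{\theta=0}$.
3. Solve the Higgs equation in $E\otimes\mathcal O\mathbb C$ and compare the result with Faltings' construction.

### 1.3. What is new

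The contribution is a proof that passes through none of these stages. We map $\mathcal M$ straight to $E\otimes\widehat{\mathcal O}$ by formula (2) below, and evaluate this map on an explicit basis of $\mathcal M$. The result is identity (6), which gives bijectivity, gluing and equivariance together.

Apart from the basic formalism needed to state the theorem, the only input is that $\mathcal O\mathbb B_{\rm dR}^+$ is locally a power series ring over $\mathbb B_{\rm dR}^+$. This fact involves no vector bundle, and the proof in [YZ] also rests on it. We use no lemma of [YZ], no $p$-adic convergence estimate and no rank argument. We do not assume that $\mathcal M$ is a local system. Scholze's filtered isomorphism is a by-product (§5).

The proof gives an explicit isomorphism, compatible with tensor products, on every smooth $k$-variety (Theorem B). Properness and the semistable model serve only to phrase the result in terms of generalized representations.

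The individual ingredients are known. The Taylor formula for horizontal sections is classical [Kat, Proposition 8.9]. Its compatibility with filtrations under Griffiths transversality is used in [Fal89], and recently in [ALB]. Working with all lifts at once is the viewpoint of [AGT16, II.10]. Our evaluation map is a version of the projection $\mathrm{pr}_\tau$ of [YZ], defined directly on the de Rham side.

## 2. Definitions

Let $X$ be a smooth $k$-variety. We work on the pro-étale site of $X_C^{\rm ad}$, viewed as the part of $X^{\rm ad}_{\text{proét}}$ lying over $\bar k$. Write $\mathcal O$ for the pullback of the structure sheaf of $X^{\rm ad}_{\text{ét}}$, and $\widehat{\mathcal O}$ for the completed structure sheaf. Unadorned tensor products are over $\mathcal O$. Elements of sheaves are local sections.

### 2.1. Period sheaves

Put $\mathbb B=\mathbb B_{\rm dR}^+$ and $\mathcal P=\mathcal O\mathbb B_{\rm dR}^+$. We recall the following from [Sch, §6 and corrigendum].

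The sheaf $\mathbb B$ is a $\xi$-torsion-free, $\xi$-adically complete $B_{\rm dR}^+$-algebra with $\mathbb B/\xi=\widehat{\mathcal O}$. We write $\bar b$ for $b \bmod \xi$.

The sheaf $\mathcal P$ is an algebra over both $\mathcal O$ and $\mathbb B$, and the two structures agree on $k_0=W(\kappa)[1/p]$. The derivation $d$ of $\mathcal O$ extends to a $\mathbb B$-linear derivation $\mathcal P\to\mathcal P\otimes\Omega^1_X$. The maps from $\mathcal O$ and $\mathbb B$ to $\widehat{\mathcal O}$ extend to an augmentation $\mathcal P\to\widehat{\mathcal O}$, with kernel $\mathcal I$. By definition, $\mathcal O\mathbb B_{\rm dR}=\mathcal P[1/\xi]$, filtered by

$$\operatorname{Fil}^n=\sum_{q\ge0}\xi^{\,n-q}\mathcal I^q .$$

**Local structure** [Sch, Proposition 6.10]. *Let $Y\subset X^{\rm ad}$ be open, and let $(T_1,\dots,T_d)$ be an étale map from $Y$ to the torus $\{|T_i|=1\}$. Over the pro-étale cover $\widetilde Y$ of $Y_C$ obtained by adjoining compatible $p$-power roots of the $T_i$,*

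$$\mathcal P=\mathbb B[[u_1,\dots,u_d]],\qquad u_i=T_i-[T_i^\flat].$$

It follows that $\mathcal I=(\xi,u_1,\dots,u_d)$. Moreover $\partial_i=\partial/\partial T_i$ acts as $\partial/\partial u_i$: both are $\mathbb B$-linear derivations, they agree on the $u_j$, and every derivation is $(u)$-adically continuous.

We call $(Y,T)$ a *chart* if the $T_i$ are also algebraic étale coordinates on a Zariski open of $X$ whose analytification contains $Y$. Charts cover $X^{\rm ad}$. Indeed, given algebraic étale coordinates $z_i$ and an affinoid $Y$ in their domain, take $T_i=1+p^Nz_i$ with $N\gg0$.

### 2.2. Faltings' construction

Let $\mathcal A$ be the inverse image on our site of the Zariski structure sheaf of $X$. A *lift* over an object $U$ is a homomorphism of sheaves of $k$-algebras

$$\tau:\mathcal A|_U\longrightarrow(\mathbb B/\xi^2)|_U$$

that reduces to the natural map to $\widehat{\mathcal O}$. If $U$ lies over an affine open $\operatorname{Spec}A$, this is the same as a $k$-algebra map $A\to(\mathbb B/\xi^2)(U)$ lifting $A\to\widehat{\mathcal O}(U)$, because invertibility can be tested modulo $\xi$. Lifts exist locally, by smoothness.

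The difference of two lifts is a $k$-derivation with values in $\xi\mathbb B/\xi^2\mathbb B$. Contracting $\theta$ with it and exponentiating gives an automorphism $\beta_{\tau,\tau'}$ of $E\otimes\widehat{\mathcal O}$. In any étale coordinates, write $\nabla_i=\nabla_{\partial_i}$ and $\theta_i=\theta(\xi\partial_i)=\operatorname{gr}\nabla_i$. Then

$$\beta_{\tau,\tau'}=\exp\Big(\sum_i\theta_i\otimes\frac{\tau(T_i)-\tau'(T_i)}{\xi}\Big).\tag{1}$$

This is Faltings' formula ([Fal05, p. 851], [YZ, §2.1]).

The $\theta_i$ commute and lower the grading. Hence the exponential is a finite sum, and $\beta_{\tau',\tau''}\beta_{\tau,\tau'}=\beta_{\tau,\tau''}$. Since $\theta$ is nilpotent, it also satisfies the smallness condition that [YZ] imposes on its characteristic polynomial.

The sheaf $\mathbb D^{\rm Fal}(E,\theta)$ is obtained by taking a copy of $(E\otimes\widehat{\mathcal O})|_U$ for each lift $\tau$ over each $U$, and gluing the copy for $\tau$ to the copy for $\tau'$ by $\beta_{\tau,\tau'}$. In §4 we check our isomorphism directly against the original definition by group actions.

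## 3. The comparison

**Theorem B.** *Let $X$ be a smooth $k$-variety and $\mathcal E$ a filtered de Rham bundle on $X$ or on $X^{\rm ad}$. Each lift $\tau$ over an object $U$ determines an $\widehat{\mathcal O}$-linear isomorphism*

$$\phi_\tau:(\mathcal M/\xi\mathcal M)|_U\xrightarrow{\ \sim\ }(E\otimes\widehat{\mathcal O})|_U .$$

*These isomorphisms commute with pullback along every morphism $U'\to U$ of the site, and*

$$\phi_{\tau'}=\beta_{\tau,\tau'}\circ\phi_\tau .$$

*They therefore glue to an isomorphism of sheaves $\mathcal M/\xi\mathcal M\cong\mathbb D^{\rm Fal}(E,\theta)$. It is functorial in $\mathcal E$ and compatible with tensor products.*

*Proof.* For $v\in F^n$, write $[v]_n$ for its class in $\operatorname{gr}^nV$. Locally $V$ has an *adapted basis*: a basis $e_1,\dots,e_r$, with integers $n_1,\dots,n_r$, such that $F^n$ is spanned by the $e_j$ with $n_j\ge n$. The classes $[e_j]=[e_j]_{n_j}$ form a basis of $E$, and

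$$\mathcal N:=\operatorname{Fil}^0(V\otimes\mathcal O\mathbb B_{\rm dR})=\sum_nF^n\otimes\operatorname{Fil}^{-n}=\bigoplus_je_j\otimes\operatorname{Fil}^{-n_j}.$$

**Step 1. The map.** A *retraction* over $U$ is a $\mathbb B$-algebra homomorphism $s:\mathcal P|_U\to\mathbb B|_U$ with $s(\mathcal I)\subset\xi\mathbb B$. For example, over a chart, any $a_1,\dots,a_d\in\mathbb B$ give a retraction by the substitution $u_i\mapsto\xi a_i$.

Since $\mathcal P=\mathbb B+\mathcal I$, a retraction reduces modulo $\xi$ to the augmentation. The composite

$$\tau_s:\mathcal A\to\mathcal P\xrightarrow{\,s\,}\mathbb B\to\mathbb B/\xi^2$$

is therefore a lift. To see that it is $k$-linear, note that on $k$ it differs from the standard embedding by a $k_0$-derivation, which vanishes because $k/k_0$ is finite separable.

After inverting $\xi$ we have $s(\operatorname{Fil}^n)\subset\xi^n\mathbb B$. Define a $\mathbb B$-linear map $\phi_s:\mathcal N\to E\otimes\widehat{\mathcal O}$ by

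$$\boxed{\ \phi_s(v\otimes f)=[v]_n\otimes\overline{\xi^ns(f)}\qquad(v\in F^n,\ f\in\operatorname{Fil}^{-n}).\ }\tag{2}$$

Such tensors generate $\mathcal N$, so there is at most one such map, and its existence can be checked locally. Define it by (2) on each summand $e_j\otimes\operatorname{Fil}^{-n_j}$. We must verify (2) for $v=ge_j$ with $g\in\mathcal O$ and $n\le n_j$. If $n=n_j$, it holds because $\overline{s(g)}=g$. If $n<n_j$, both sides vanish.

By $\mathbb B$-linearity, $\phi_s$ induces a map $\mathcal M/\xi\mathcal M\to E\otimes\widehat{\mathcal O}$, which we also denote by $\phi_s$. Formula (2) involves neither coordinates nor a basis. It shows that $\phi_s$ commutes with pullback in $U$, with morphisms of filtered de Rham bundles and, since $s$ is multiplicative, with tensor products.

**Step 2. A basis of $\mathcal M$.** Work over $\widetilde Y$, for a chart $(Y,T)$ on which $V$ has an adapted basis. Put

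$$m_j=\xi^{-n_j}\sum_{\alpha\in\mathbb N^d}\nabla^\alpha e_j\otimes\frac{(-u)^\alpha}{\alpha!},\qquad\nabla^\alpha=\nabla_1^{\alpha_1}\cdots\nabla_d^{\alpha_d}.\tag{3}$$

The sum converges $(u)$-adically in $V\otimes\mathcal P=\bigoplus_l e_l\otimes\mathbb B[[u]]$. Since the $\nabla_i$ commute, it telescopes to zero under $\nabla_i\otimes1+1\otimes\partial/\partial u_i$. Thus $m_j$ is horizontal.

By Griffiths transversality, the term of $m_j$ with index $\alpha$ lies in

$$F^{\,n_j-|\alpha|}\otimes\operatorname{Fil}^{\,|\alpha|-n_j}\subset\mathcal N.\tag{4}$$

Let $c=\min_l n_l$, so that $F^c=V$. The sum of all the terms with $|\alpha|>n_j-c$ lies in

$$V\otimes\xi^{-n_j}(u)^{\,n_j-c+1}\subset F^c\otimes\operatorname{Fil}^{1-c}\subset\mathcal N.\tag{5}$$

Hence $m_j\in\mathcal M$.

We claim that the $m_j$ form a $\mathbb B$-basis of $\mathcal M$. Write a section of $\mathcal M$ as $\sum_l e_l\otimes f_l$ with $f_l\in\operatorname{Fil}^{-n_l}$. Taking constant terms is the retraction $u\mapsto0$, so it gives a $\mathbb B$-linear map

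$$\mathcal M\longrightarrow\bigoplus_l\xi^{-n_l}\mathbb B,\qquad f=(f_l)\longmapsto f(0).$$

It sends $m_j$ to the generator $\xi^{-n_j}$ of the $j$-th summand. It is therefore enough to show that it is injective.

Horizontality reads $\partial f/\partial u_i=-\Gamma_if$, where the connection matrices $\Gamma_i$ have entries in $\mathbb B[[u]]$. Suppose that $f(0)=0$ and $f\neq0$. Let $h$ be the lowest nonzero homogeneous part of $f$, of degree $q\ge1$. Comparing terms of degree $q-1$ gives $\partial h/\partial u_i=0$ for all $i$. Then $qh=\sum_iu_i\,\partial h/\partial u_i=0$, which is impossible over a $\mathbb Q$-algebra. This proves the claim.

**Step 3. Evaluation.** Let $s$ be a retraction over an object lying over $\widetilde Y$, and write $s(u_i)=\xi a_i$. By (2) with $n=c$, the map $\phi_s$ kills the tail (5). To each of the finitely many remaining terms (4), apply (2) with $n=n_j-|\alpha|$. We have

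$$[\nabla^\alpha e_j]_{n_j-|\alpha|}=\theta^\alpha[e_j],\qquad\xi^{\,n_j-|\alpha|}\,s\big(\xi^{-n_j}(-u)^\alpha\big)=(-a)^\alpha .$$

Also $\theta^\alpha[e_j]=0$ for $|\alpha|>n_j-c$. Therefore

$$\boxed{\ \phi_s(m_j)=\exp\Big(-\sum_i\theta_i\otimes\bar a_i\Big)\big([e_j]\otimes1\big).\ }\tag{6}$$

The exponential is invertible. So $\phi_s$ carries a basis of $\mathcal M/\xi\mathcal M$ to a basis of $E\otimes\widehat{\mathcal O}$, and it is an isomorphism.

Let $s'$ be a second retraction, with $s'(u_i)=\xi a_i'$. Since $\tau_s(T_i)=[T_i^\flat]+\xi a_i$ modulo $\xi^2$,

$$\frac{\tau_s(T_i)-\tau_{s'}(T_i)}{\xi}=\bar a_i-\bar a_i'.$$

Comparing (6) with (1), we obtain on $\mathcal M/\xi\mathcal M$

$$\phi_{s'}=\beta_{\tau_s,\tau_{s'}}\circ\phi_s.\tag{7}$$

Bijectivity and (7) are local assertions, so they hold for retractions over any $U$. In particular, $\phi_s$ depends only on $\tau_s$.

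Finally, every lift $\tau$ is locally of the form $\tau_s$. Write $\tau(T_i)=[T_i^\flat]+\xi a_i$ modulo $\xi^2$, and let $s$ be the substitution $u_i\mapsto\xi a_i$. Then $\tau-\tau_s$ is a $k$-derivation that kills the étale coordinates $T_i$, so it is zero.

The local maps $\phi_s$ with $\tau_s=\tau$ thus glue to an isomorphism $\phi_\tau$. It has all the stated properties, by (7) and Step 1. ∎

## 4. Proof of Theorem A

It remains to read Theorem B in the language of generalized representations. Let $\mathfrak X$ be a proper semistable model of $X$. We recall what the two sides of Theorem A mean ([Fal05, §§3–4], [YZ, §§2.1–2.2]).

For a small affine open $\operatorname{Spec}R\subset\mathfrak X$, let $\bar R$ be the normalization of $R$ in the maximal étale cover of $R[1/p]$, and let $\Delta$ be the geometric Galois group. These data define a pro-étale $\Delta$-cover $\bar U$ of the corresponding affinoid in $X_C^{\rm ad}$, with $\widehat{\mathcal O}(\bar U)=\widehat{\bar R}[1/p]$.

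* The left side is the system of modules $(\mathcal M/\xi\mathcal M)(\bar U)$, with their natural $\Delta$-actions and identifications on overlaps.

* For the right side one chooses, for each $R$, a $k$-algebra map $\tau:R[1/p]\to(A_{\inf}(\bar R)/\xi^2)[1/p]$ lifting $R[1/p]\to\widehat{\bar R}[1/p]$. The module is $E(R[1/p])\otimes_{R[1/p]}\widehat{\bar R}[1/p]=(E\otimes\widehat{\mathcal O})(\bar U)$, and $\sigma\in\Delta$ acts by
$$\rho_\tau(\sigma)=\beta_{\sigma\tau,\tau}\circ(1\otimes\sigma).$$
On overlaps, the modules for $\tau$ and $\tau'$ are identified by $\beta_{\tau,\tau'}$.

Each such $\tau$ is a lift over $\bar U$ in the sense of §2.2, through the natural $\Delta$-equivariant map $A_{\inf}(\bar R)\to\mathbb B(\bar U)$. Yang and Zuo also bound the denominators of $\tau$. Theorem B applies to all lifts, so it applies to theirs.

Taking sections of $\phi_\tau$ over $\bar U$ gives an isomorphism between the two modules. On overlaps these isomorphisms are compatible, because $\phi_{\tau'}=\beta_{\tau,\tau'}\phi_\tau$.

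An element $\sigma\in\Delta$ is an automorphism of $\bar U$ in the site, and it pulls $\tau$ back to $\sigma\tau$. Compatibility with pullback says that $\phi_{\sigma\tau}(\sigma m)=(1\otimes\sigma)\phi_\tau(m)$. Hence

$$\phi_\tau(\sigma m)=\beta_{\sigma\tau,\tau}\,\phi_{\sigma\tau}(\sigma m)=\rho_\tau(\sigma)\,\phi_\tau(m).$$

So the $\phi_\tau$ form an isomorphism of generalized representations, functorial in $\mathcal E$. ∎

## 5. Two remarks

Neither remark is used in the proof.

**Scholze's filtered isomorphism.** In Step 2, write $\xi^{n_j}m_j=\sum_le_l\otimes G_{lj}$. The matrix $G$ has entries in $\mathcal P$, and $G\equiv1$ modulo $(u)$.

Since $\operatorname{Fil}^n=\xi^n\operatorname{Fil}^0$, the elements $e_l\otimes\xi^{-n_l}$ form a basis of $\mathcal N$ over the ring $\operatorname{Fil}^0$. The matrix of the $m_j$ in this basis is $(\xi^{n_l-n_j}G_{lj})$. Its entries lie in $\operatorname{Fil}^0$ because $m_j\in\mathcal N$, and its determinant is $\det G\in\mathcal P^\times$. So the $m_j$ are also a basis of $\mathcal N$. Multiplying by powers of $\xi$ shows that

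$$\mathcal M\otimes_{\mathbb B}\mathcal O\mathbb B_{\rm dR}\longrightarrow V\otimes\mathcal O\mathbb B_{\rm dR}$$

is a filtered isomorphism. This recovers the part of [Sch, Theorem 7.6] from which the route in §1.2 starts.

**A check on signs.** On the torus with coordinate $T$, take a basis $e_0,e_1$ with $n_0=0$, $n_1=1$, $\nabla e_0=0$ and $\nabla e_1=e_0\,dT$. Then $m_0=e_0$ and $m_1=\xi^{-1}(e_1-ue_0)$. If $\sigma[T^\flat]=[\epsilon][T^\flat]$, where $\epsilon$ is a compatible system of $p$-power roots of unity, then

$$\sigma m_1=m_1+\frac{([\epsilon]-1)[T^\flat]}{\xi}\,m_0 .$$

Modulo $\xi$, this is Faltings' action $\rho_\tau(\sigma)$ for the lift with $\tau(T)=[T^\flat]$.

## References

[AGT16] A. Abbes, M. Gros, T. Tsuji, *The $p$-adic Simpson correspondence*, Annals of Mathematics Studies 193, Princeton University Press, 2016.

[AGT26] A. Abbes, M. Gros, T. Tsuji, *Twisting Higgs modules and functorial aspects of the $p$-adic Simpson correspondence*, arXiv:2605.02664.

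[AHLB] J. Anschütz, B. Heuer, A.-C. Le Bras, *The small $p$-adic Simpson correspondence in terms of moduli spaces*, arXiv:2312.07554.

[ALB] *Adelic line bundles and heights of CM tori*, arXiv:2612.14335.

[CLWYZ] Z. Chen, R. Liu, Y. Wang, J. Yu, X. Zhu, *A $p$-adic Riemann–Hilbert correspondence over Robba rings*, arXiv:2610.21065.

[Fal89] G. Faltings, *Crystalline cohomology and $p$-adic Galois-representations*, in: Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989, 25–80.

[Fal05] G. Faltings, *A $p$-adic Simpson correspondence*, Adv. Math. 198 (2005), 847–862.

[Kat] N. Katz, *Nilpotent connections and the monodromy theorem: applications of a result of Turrittin*, Publ. Math. IHÉS 39 (1970), 175–232.

[LMNQW] Y. Liu, C. Ma, X. Nie, X. Qu, Y. Wang, *A stacky $p$-adic Riemann–Hilbert correspondence on Hitchin-small locus*, arXiv:2409.08785.

[Sch] P. Scholze, *$p$-adic Hodge theory for rigid-analytic varieties*, Forum Math. Pi 1 (2013), e1; corrigendum, Forum Math. Pi 4 (2016), e6.

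[SW] M. Sheng, Y. Wang, *The small $p$-adic Simpson correspondence in the semi-stable reduction case*, arXiv:2410.09685.

[TT] F. Tan, J. Tong, *Crystalline comparison isomorphisms in $p$-adic Hodge theory: the absolutely unramified case*, Algebra Number Theory 13 (2019), no. 7.

[Wan] Y. Wang, *A $p$-adic Simpson correspondence for rigid analytic varieties*, Algebra Number Theory 17 (2023), no. 8.

[YZ] J. Yang, K. Zuo, *A note on $p$-adic Simpson correspondence*, arXiv:2012.02058.
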